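\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title[Torsion points and ranks of twists]{Torsion points, the Brauer--Manin obstruction and ranks of twists: a short proof of a theorem of Holmes and Pannekoek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of positive dimension over a number field. Holmes and Pannekoek showed that $A$ has infinitely many quadratic twists of rank at least $r$, provided that the rational points on a smooth projective model of the Kummer variety of $A^r$ are dense in its Brauer--Manin set.

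We give a short proof of this theorem. It needs only one rational point close to the images of $r$ local torsion points, and a direct computation shows that the Brauer group does not obstruct these. The finiteness of the Brauer group modulo constants, and with it Faltings' theorem, is no longer required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic twists and their ranks}

Let $A$ be an abelian variety over a number field $k$, and put $\Gamma_k=\Gal(\ol{k}/k)$. Each continuous character $\chi\colon\Gamma_k\to\{\pm1\}$ defines a \emph{quadratic twist} $A^\chi$, whose group of rational points is
$$
A^\chi(k)=\{P\in A(\ol{k}) : \sigma P=\chi(\sigma)P \text{ for all } \sigma\in\Gamma_k\}.
$$
The \emph{rank} of $A^\chi$ is the rank of this finitely generated group. An old question asks whether it is bounded as $\chi$ varies; see \cite{rs} for the case of elliptic curves. Holmes and Pannekoek \cite{hp} connected this question with weak approximation.

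\subsection{The Brauer--Manin set}
\label{bm}

Let $Y$ be a smooth, projective, geometrically integral variety over $k$. Its space of adelic points $Y(\A_k)=\prod_v Y(k_v)$ is compact. For $\alpha\in\Br(Y)$, the evaluation map $Y(k_v)\to\Br(k_v)$, $y\mapsto\alpha(y)$, is locally constant for every place $v$, and is zero for all but finitely many $v$ (see \cite[5.2]{torsors}). Hence the condition
$$
\sum_v \inv_v \alpha(y_v)=0
$$
defines a closed subset of $Y(\A_k)$, whose points $(y_v)_v$ are called \emph{orthogonal} to $\alpha$. The adelic points orthogonal to every $\alpha$ form the \emph{Brauer--Manin set} $Y(\A_k)^{\Br}$. It contains $Y(k)$ by the reciprocity law, which says that the local invariants of an element of $\Br(k)$ sum to zero. The Brauer--Manin obstruction to weak approximation is called \emph{the only one} when $Y(k)$ is dense in $Y(\A_k)^{\Br}$.

\subsection{Kummer varieties and the theorem of Holmes and Pannekoek}

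The \emph{Kummer variety} of an abelian variety $B$ is $\Km(B)=B/\{\pm1\}$. Our purpose is to give a simpler proof of the main result of \cite{hp}, in both of the forms stated there.

\begin{theorem}[Holmes--Pannekoek; see Corollary \ref{final}]
\label{intro}
Let $A$ be an abelian variety of positive dimension over a number field $k$, let $r>0$ be an integer, and let $X$ be a smooth projective variety birational to $\Km(A^r)$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $X(k)$ is dense in $X(\A_k)^{\Br}$;
\item[(b)] there is a set $T$ of places of $k$, of density zero, such that $X(k)$ is dense in $\prod_{v\in\Sigma}X(k_v)$ for every set $\Sigma$ of $r$ places outside $T$.
\end{itemize}
Then $A^\chi$ has rank at least $r$ for infinitely many $\chi$.
\end{theorem}

The theorem is quoted in later work such as \cite{hs} and \cite{gh}, but we know of no published proof other than the original. That proof deduces (b) from (a) by showing that $\Br(X)$ is finite modulo constants. This uses Spanier's theorem that $X$ is simply connected \cite{spanier} and the finiteness theorem of Skorobogatov and Zarhin \cite{sz08}, which rests on Faltings' proof of the Tate conjecture for abelian varieties. Case (b) is then treated by partitioning the global and local points of the Kummer variety according to twists, with a theorem of Silverman \cite{silverman} to control torsion. One could also pass from the finiteness of the Brauer group to ranks through the Hilbert property \cite[3.5]{topics} and N\'eron's specialisation theorem \cite[11.1]{lectures}, but that would leave the deepest step in place.

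We use none of these results, and we do not show that (a) implies (b). The new observation is that it suffices to approximate points of $3$-power order on $A^r$ (Proposition \ref{criterion}). To see that the Brauer group does not obstruct such points, one needs only the finiteness of the $3$-torsion in a certain group of Brauer classes, and this comes down to the finiteness of $A[3]$ (Proposition \ref{vanishing}).

Several ingredients are borrowed. Testing independence modulo a prime at $r$ completely split places, chosen so that unwanted global points become divisible, is the idea of Holmes and Pannekoek. Section \ref{twists} is a direct form of their argument. The action of $[-1]$ on Brauer classes of odd order, used in Lemma \ref{weights}, is exploited by Skorobogatov and Zarhin in \cite[\S2]{sz12}. Creutz and Viray \cite[\S4]{cv} use multiplication maps to annihilate Brauer classes on torsors under abelian varieties.

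\section{Points on a Kummer variety}
\label{setup}

From now on $k$, $A$, $r$ and $X$ are as in the first sentence of Theorem \ref{intro}, and $B=A^r$. Choose a dense open subset $U\subset B\setminus B[2]$, stable under $-1$, such that the birational equivalence identifies $U/\{\pm1\}$ with an open subset $V$ of $X$. The quotient map
$$
q\colon U\to V\subset X
$$
is \'etale, and its geometric fibres are the pairs $\{Q,-Q\}$. If $Q\in U(\ol{k})$ lies over a point of $V(k)$, then $\Gamma_k$ permutes $Q$ and $-Q$, so $Q\in A^\chi(k)^r$ for some $\chi$.

We use two consequences of the implicit function theorem over a completion $k_v$. First, $U(k_v)$ is dense in $B(k_v)$. Second, \'etale morphisms are open on $k_v$-points, so $q\colon U(k_v)\to X(k_v)$ is an open map and $3B(k_v)$ is open in $B(k_v)$.

The following lemma lets us move torsion points into $U$.

\begin{lemma}
\label{translate}
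There is a finite set $R\subset B(\ol{k})$ of points of $3$-power order such that the translates $U_{\ol{k}}-t$, for $t\in R$, cover the scheme $B_{\ol{k}}$.
\end{lemma}

\begin{proof}
The Zariski closure of the set of points of $3$-power order is an algebraic subgroup with $3^{2j\dim B}$ points killed by $3^j$, for every $j$. It therefore has dimension $\dim B$, and equals $B_{\ol{k}}$. So for each $b\in B(\ol{k})$ there is a point $t$ of $3$-power order with $b+t\in U(\ol{k})$. The open sets $U_{\ol{k}}-t$ thus cover $B_{\ol{k}}$, and finitely many suffice by quasi-compactness.
\end{proof}

\section{Twists of high rank from torsion points}
\label{twists}

In this section we choose the local points to be approximated.

\begin{proposition}
\label{criterion}
Let $K\subset\ol{k}$ be a finite extension of $k$, and let $T$ be a set of places of $k$ of density zero. There exist distinct finite places $v_1,\ldots,v_r\notin T$, points $b_i\in U(k_{v_i})$ of $3$-power order, and open neighbourhoods $W_i\subset X(k_{v_i})$ of $q(b_i)$ with the following property. If some $x\in X(k)$ lies in every $W_i$, then $A^\chi$ has rank at least $r$ for some $\chi$ that is non-trivial on $\Gamma_K=\Gal(\ol{k}/K)$.
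\end{proposition}

\begin{proof}
We may enlarge $K$ so that the points of $A[3]$ and of $R$ are defined over $K$. Since $A(K)$ is finitely generated, there is a finite extension $L$ of $K$ with $A(K)\subset 3A(L)$. By the Chebotarev density theorem, there are distinct finite places $v_1,\ldots,v_r\notin T$ of $k$ that split completely in $L$. Write $k_i=k_{v_i}$ and fix $k$-embeddings $\ol{k}\to\ol{k_i}$. They send $L$ into $k_i$, so
\begin{equation}
\label{divisible}
A(K)\subset 3A(k_i)\qquad\text{for all } i.
\end{equation}

The torsion subgroup of $A(k_i)$ is finite \cite{mattuck} and contains $A[3]\neq0$. Let $P_i\in A(k_i)$ be a point of maximal $3$-power order. By maximality, $P_i\notin 3A(k_i)$. Put
$$
e_i=(0,\ldots,0,P_i,0,\ldots,0)\in B(k_i),
$$
with $P_i$ in the $i$-th position. By Lemma \ref{translate}, there is $t_i\in R$ such that $b_i=e_i+t_i$ lies in $U(k_i)$. The point $b_i$ has $3$-power order. By \eqref{divisible} we have $t_i\in 3B(k_i)$, so
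$$
W_i=q\bigl(U(k_i)\cap(e_i+3B(k_i))\bigr)
$$
is an open neighbourhood of $q(b_i)$.

Suppose that $x\in X(k)$ lies in every $W_i$. Then $x\in V(k)$, so $x=q(Q)$ with $Q=(Q_1,\ldots,Q_r)\in A^\chi(k)^r$ for some $\chi$. For each $i$, one of $\pm Q$ lies in $e_i+3B(k_i)$. Hence every $Q_j$ lies in $A(k_i)$, and
\begin{equation}
\label{diagonal}
Q_j\in 3A(k_i)\iff j\neq i.
\end{equation}

By \eqref{divisible} and \eqref{diagonal} we have $Q_1\notin A(K)$, so $\chi(\sigma)=-1$ for some $\sigma\in\Gamma_K$. This $\sigma$ acts as $1$ on $A[3]$ and as $-1$ on $A^\chi(k)$, so $A^\chi(k)$ has no point of order $3$. A non-trivial relation $\sum_j a_jQ_j=0$ with $a_j\in\Z$ could therefore be divided by $3$ until some $a_i$ is prime to $3$. Read in $A(k_i)/3A(k_i)$, it would then contradict \eqref{diagonal}. Hence $Q_1,\ldots,Q_r$ are linearly independent.
\end{proof}

\section{Brauer classes at torsion points}

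In this section we show that the points just chosen are unobstructed, provided that the $v_i$ avoid a fixed finite set. We need two textbook facts.

\begin{itemize}
\item[(F1)] The Brauer group of a smooth integral variety over $k$ is torsion. Restriction to a dense open subset is injective, and it is bijective if the complement has codimension at least $2$ \cite[3.5 and 3.7]{cts}.
\item[(F2)] The \'etale cohomology group $\HH^j(B_{\ol{k}},\Z/m)$ is naturally isomorphic to $\bigwedge^j\Hom(B[m],\Z/m)$ \cite[\S15]{milne}. Thus $\HH^j(B_{\ol{k}},\mu_m)$ is finite, and the multiplication map $[n]\colon B\to B$ acts on it as $n^j$.
\end{itemize}

Define
$$
G=\{\beta\in\Br(B) : \beta(0)=0 \text{ and } [-1]^*\beta=\beta\}.
$$

\begin{lemma}
\label{weights}
The group $G$ has the following properties:
\begin{itemize}
\item[(i)] $G[3]$ is finite;
\item[(ii)] if $b\in B(k_v)$ and $nb=0$, then $n^3\beta(b)=0$ for all $\beta\in G$.
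\end{itemize}
\end{lemma}

\begin{proof}
Fix $m>0$. Let $M\subset\HH^2(B,\mu_m)$ consist of the classes that vanish at $0\in B(k)$, and let $N$ be the kernel of $M\to\HH^2(B_{\ol{k}},\mu_m)$. The Hochschild--Serre spectral sequence gives a natural map
$$
N\to\HH^1\bigl(k,\HH^1(B_{\ol{k}},\mu_m)\bigr).
$$
It is injective, because a class in its kernel comes from $\HH^2(k,\mu_m)$ and vanishes at $0$. By (F2), the quotient $M/N$ is finite, and for every $n\in\Z$,
\begin{equation}
\label{action}
[n]^* \text{ acts as } n \text{ on } N \text{ and as } n^2 \text{ on } M/N.
\end{equation}
By the Kummer sequence, each $\beta\in G[m]$ lifts to $\HH^2(B,\mu_m)$. Any lift lies in $M$, since $\HH^2(k,\mu_m)\to\Br(k)$ is injective.

For (i), take $m=3$. If $\beta,\beta'\in G[3]$ have lifts that agree modulo $N$, then $[-1]^*$ acts on $\beta-\beta'$ both as $1$ and as $-1$, so $\beta=\beta'$. Hence $|G[3]|\le|M/N|$.

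For (ii), choose $m$ with $m\beta=0$ and lift $\beta$ to $\gamma\in M$. By \eqref{action} we have $([n]^*-n)([n]^*-n^2)\gamma=0$, and therefore
$$
n^3\beta=(n+n^2)[n]^*\beta-[n^2]^*\beta.
$$
The right-hand side vanishes at $b$, because $nb=n^2b=0$ and $\beta(0)=0$.
\end{proof}

\begin{proposition}
\label{vanishing}
There is a finite set $T_0$ of places of $k$ such that $\beta(b)=0$ for all $\beta\in G$, all $v\notin T_0$, and all $b\in B(k_v)$ of $3$-power order.
\end{proposition}

\begin{proof}
The image in $G/3G$ of a finite subgroup $H\subset G$ has order at most $|H/3H|=|H[3]|\le|G[3]|$. By Lemma \ref{weights}(i), we may choose $H$ so that this image is as large as possible. Since $G$ is torsion, maximality gives $G=H+3G$. By iteration, $G=H+3^jG$ for all $j\ge0$.

As $H$ is finite, there is a finite set $T_0$ such that $H$ vanishes on $B(k_v)$ for all $v\notin T_0$ (see \S\ref{bm}). Let $v\notin T_0$, and let $b\in B(k_v)$ have order $n$, a power of $3$. Then $n^3G$ vanishes at $b$ by Lemma \ref{weights}(ii), and hence so does $G=H+n^3G$.
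\end{proof}

\begin{proposition}
\label{adelic}
Let $\Sigma$ be a finite set of places disjoint from $T_0$, and for each $v\in\Sigma$ let $b_v\in U(k_v)$ have $3$-power order. Then some point of $X(\A_k)^{\Br}$ has component $q(b_v)$ at every $v\in\Sigma$.
\end{proposition}

\begin{proof}
Since $B$ is smooth and $X$ is projective, $q$ extends to the complement in $B$ of a closed subset of codimension at least $2$. By (F1), for each $\alpha\in\Br(X)$ the class $q^*\alpha\in\Br(U)$ extends uniquely to a class $\wt{\alpha}\in\Br(B)$. As $q\circ[-1]=q$, we have $\wt{\alpha}-\wt{\alpha}(0)\in G$. For $v\in\Sigma$, Proposition \ref{vanishing} now gives
\begin{equation}
\label{constant}
\alpha(q(b_v))=\wt{\alpha}(b_v)=\wt{\alpha}(0)\qquad\text{in } \Br(k_v).
\end{equation}

The adelic points with the prescribed components at $\Sigma$ form a compact set, and orthogonality to a class is a closed condition. So it suffices to find such a point orthogonal to any given finite set of classes $\alpha$. For each $v\notin\Sigma$, choose $b_v\in U(k_v)$ so close to $0$ that \eqref{constant} holds for these $\alpha$. This is possible because $U(k_v)$ is dense in $B(k_v)$ and each $\wt{\alpha}$ is locally constant on $B(k_v)$. Then
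$$
\sum_v\inv_v\alpha(q(b_v))=\sum_v\inv_v\wt{\alpha}(0)=0
$$
by the reciprocity law, as required.
\end{proof}

\section{From the Brauer--Manin set to ranks of twists}

Both cases of Theorem \ref{intro} follow from a single statement.

\begin{theorem}
\label{main}
Let $T$ be a set of places of $k$ of density zero. Suppose that, for every set $\Sigma$ of $r$ finite places outside $T$, the closure of $X(k)$ in $\prod_{v\in\Sigma}X(k_v)$ contains the image of $X(\A_k)^{\Br}$. Then $A^\chi$ has rank at least $r$ for infinitely many $\chi$.
\end{theorem}

\begin{proof}
If there were only finitely many such $\chi$, they would all be trivial on $\Gamma_K$ for some finite extension $K$ of $k$. Apply Proposition \ref{criterion} to $K$ and $T\cup T_0$, obtaining $v_i$, $b_i$ and $W_i$. By Proposition \ref{adelic}, the point $(q(b_1),\ldots,q(b_r))$ lies in the image of $X(\A_k)^{\Br}$, so its open neighbourhood $\prod_i W_i$ meets $X(k)$. Hence $A^\chi$ has rank at least $r$ for some $\chi$ that is non-trivial on $\Gamma_K$, a contradiction.
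\end{proof}

\begin{corollary}
\label{final}
If condition \textup{(a)} or condition \textup{(b)} of Theorem \ref{intro} holds, then $A^\chi$ has rank at least $r$ for infinitely many $\chi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}, with $T=\emptyset$ in case (a) and with the given $T$ in case (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{cts}
J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov.
\newblock {\em The Brauer--Grothendieck group}.
\newblock Springer, Cham, 2021.

\bibitem{cv}
B.~Creutz and B.~Viray.
\newblock Degree and the Brauer--Manin obstruction (with an appendix by A.N. Skorobogatov).
\newblock {\em Algebra Number Theory}, 12(10):2445--2470, 2018.

\bibitem{gh}
D.~Gvirtz-Chen and Z.~Huang.
\newblock Rational curves and the Hilbert Property on Jacobian Kummer varieties.
\newblock \texttt{arXiv:2205.04364}.

\bibitem{hs}
Y.~Harpaz and A.N. Skorobogatov.
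\newblock Hasse principle for Kummer varieties.
\newblock {\em Algebra Number Theory}, 10(4):813--841, 2016.

\bibitem{hp}
D.~Holmes and R.~Pannekoek.
\newblock The Brauer--Manin obstruction on Kummer varieties and ranks of twists of abelian varieties.
\newblock {\em Bull. Lond. Math. Soc.}, 47(4):565--574, 2015.
\newblock \texttt{arXiv:1404.3641}.

\bibitem{mattuck}
A.~Mattuck.
\newblock Abelian varieties over $p$-adic ground fields.
\newblock {\em Ann. of Math.}, 62(1):92--119, 1955.

\bibitem{milne}
J.S. Milne.
\newblock Abelian varieties.
\newblock In {\em Arithmetic geometry}, pages 103--150. Springer, New York, 1986.

\bibitem{rs}
K.~Rubin and A.~Silverberg.
\newblock Ranks of elliptic curves.
\newblock {\em Bull. Amer. Math. Soc.}, 39(4):455--474, 2002.

\bibitem{lectures}
J.-P. Serre.
\newblock {\em Lectures on the Mordell--Weil theorem}.
\newblock Vieweg, Braunschweig, 1989.

\bibitem{topics}
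J.-P. Serre.
\newblock {\em Topics in Galois theory}.
\newblock Jones and Bartlett, Boston, 1992.

\bibitem{silverman}
J.H. Silverman.
\newblock Lower bounds for height functions.
\newblock {\em Duke Math. J.}, 51:395--403, 1984.

\bibitem{torsors}
A.N. Skorobogatov.
\newblock {\em Torsors and rational points}.
\newblock Cambridge University Press, Cambridge, 2001.

\bibitem{sz08}
A.N. Skorobogatov and Yu.G. Zarhin.
\newblock A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces.
\newblock {\em J. Algebraic Geom.}, 17:481--502, 2008.

\bibitem{sz12}
A.N. Skorobogatov and Yu.G. Zarhin.
\newblock The Brauer group of Kummer surfaces and torsion of elliptic curves.
\newblock {\em J. Reine Angew. Math.}, 666:115--140, 2012.

\bibitem{spanier}
E.~Spanier.
\newblock The homology of Kummer manifolds.
\newblock {\em Proc. Amer. Math. Soc.}, 7:155--160, 1956.

\end{thebibliography}

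\end{document}
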